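# A short proof that the admissible and permissible sets differ in type E

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauermann proved that $\mathrm{Adm}(\mu)\neq\mathrm{Perm}(\mu)$ for the non-trivial minuscule coweights of $E_6$ and $E_7$. We give a one-page proof from the definitions, with one example for both types: a translation times the longest element of the parabolic subgroup of type $A_5$. It is permissible by a single convex combination, and it is too long to be admissible. The same construction shows that the two sets differ for every non-central cocharacter in types $E_6$, $E_7$ and $E_8$.

## 1. Introduction

Let $(X^*,X_*,R,R^\vee)$ be a based root datum with $R$ reduced and irreducible, and let $W$ be its Weyl group. The groups $W_a=\mathbb ZR^\vee\rtimes W$ and $\widetilde W=X_*\rtimes W$ act on $V=X_*\otimes\mathbb R$. We write $t_\lambda$ for translation by $\lambda$. The base alcove
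$$\mathfrak A=\{v\in V: 0<\langle\alpha,v\rangle<1\text{ for all roots }\alpha>0\}$$
determines a length function $\ell$ and a Bruhat order on $\widetilde W$. For $\mu\in X_*$, let $P_\mu$ be the convex hull of $W\mu$. Kottwitz and Rapoport [KR] defined
$$\begin{aligned}
\mathrm{Adm}(\mu)&=\{x\in\widetilde W: x\le t_\nu\text{ for some }\nu\in W\mu\},\\
\mathrm{Perm}(\mu)&=\{x\in W_at_\mu: x(v)-v\in P_\mu\text{ for all }v\in\overline{\mathfrak A}\}.
\end{aligned}$$
Both sets depend only on the orbit $W\mu$. We call $\mu$ *central* if all roots vanish on it, and *minuscule* if all roots take values in $\{-1,0,1\}$ on it.

**Known results.** The inclusion $\mathrm{Adm}(\mu)\subseteq\mathrm{Perm}(\mu)$ always holds [KR]. For minuscule $\mu$ it is an equality in types $A$ and $C$ [KR] and in types $B$ and $D$ (Smithling [Sm]). Haines and Ngô [HN] proved equality for all $\mu$ in type $A$. They also proved that equality fails for sufficiently regular $\mu$ in all other types of rank at least $4$. Kottwitz and Rapoport asked whether equality holds for all minuscule $\mu$, and Sauermann settled the remaining cases.

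**Theorem 1** (Sauermann [Sa]). *If $R$ has type $E_6$ or $E_7$ and $\mu$ is minuscule and non-central, then $\mathrm{Adm}(\mu)\ne\mathrm{Perm}(\mu)$.*

Her proof uses two elements found by computer, whose linear parts are words in 17 and 18 simple reflections. For permissibility, these words are multiplied out as $8\times8$ matrices, the 27 and 56 points of $W\mu$ are listed, and each of the 7 and 8 vertices of the alcove is checked. Non-admissibility follows from a theorem of He and Lam [HL] together with a step-by-step computation in the Bruhat order. She gives a second verification using a result of Haines and a computer.

I know of no other proof. General admissibility criteria are available in [HH] and [Sch], and the recent paper [LRVW] refers to [Sa] for the difference between the two sets in exceptional types.

**What is new.** Section 3 proves Theorem 1 with a different element, given by the same formula in both types. The proof needs no matrices, no list of weights or vertices, no computation in the Bruhat order, and none of the criteria above. The argument also gives a stronger statement, which to my knowledge is new.

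**Theorem 2.** *If $R$ has type $E_6$, $E_7$ or $E_8$, then $\mathrm{Adm}(\mu)\ne\mathrm{Perm}(\mu)$ for every non-central $\mu\in X_*$.*

Theorem 2 is proved in Section 4, which is not needed for Theorem 1. The idea of ruling out admissibility by length goes back, as I recall it, to the counterexamples for regular $\mu$ in [HN, §7].

## 2. Length and Bruhat order

We use two textbook facts.

First, $\ell(x)$ is the number of affine root hyperplanes separating $\mathfrak A$ from $x\mathfrak A$ [Hu, §4.5]. Let $x=t_\lambda w$ with $w\in W$. For $v\in\mathfrak A$ we have $\langle\alpha,x(v)\rangle=\langle\alpha,\lambda\rangle+\langle w^{-1}\alpha,v\rangle$. Counting hyperplanes gives the Iwahori–Matsumoto formula
$$\ell(t_\lambda w)=\sum_{\alpha>0,\ w^{-1}\alpha>0}|\langle\alpha,\lambda\rangle|\;+\sum_{\alpha>0,\ w^{-1}\alpha<0}|\langle\alpha,\lambda\rangle-1|.\tag{1}$$
In particular, $\ell(t_\nu)=\frac12\sum_{\alpha\in R}|\langle\alpha,\nu\rangle|$ is the same for all $\nu\in W\mu$.

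Second, $x\le y$ means that $x$ is obtained from $y$ by successively multiplying by affine reflections, with the length decreasing at each step [Hu, §5.9]. If $x\le t_\nu$ and $\ell(x)\ge\ell(t_\nu)-1$, there is room for at most one step. Taking linear parts, we get:

> $(*)$ If $t_\lambda w\in\mathrm{Adm}(\mu)$ and $\ell(t_\lambda w)\ge\ell(t_\mu)-1$, then $w$ is the identity or a reflection.

## 3. Proof of Theorem 1

Number the simple roots of $E_n$ as in [Bo]:
$$\begin{array}{ccccccccccc}
\alpha_1&-&\alpha_3&-&\alpha_4&-&\alpha_5&-&\cdots&-&\alpha_n\\
&&&&|\\
&&&&\alpha_2
\end{array}$$
Let $s_i$ be the simple reflections and $\varpi_i$ the fundamental coweights. Thus $s_i$ fixes $\varpi_j$ for $j\neq i$, and
$$s_i\varpi_i=-\varpi_i+\sum_{j\text{ adjacent to }i}\varpi_j.\tag{2}$$
If the root datum is not semisimple, expressions in the $\varpi_i$ are to be read modulo central vectors. We use them only to compute pairings with roots.

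### The element

We may take $\mu$ dominant. After reversing the numbering of the $E_6$ diagram if necessary, $\mu=\varpi_n$. By (2), applying $s_n,\dots,s_5,s_4,s_2$ in turn gives
$$\varpi_n\mapsto\varpi_{n-1}-\varpi_n\mapsto\cdots\mapsto\varpi_4-\varpi_5\mapsto\varpi_2+\varpi_3-\varpi_4\mapsto\varpi_3-\varpi_2 .$$
So $\lambda=\varpi_3-\varpi_2$ lies in $W\mu$.

The roots $\alpha_1,\alpha_3,\alpha_4,\alpha_5,\alpha_6$ span a subsystem of type $A_5$. Write them as $e_1-e_2,\dots,e_5-e_6$, and let $A^+=\{e_i-e_j:i<j\}$ be the set of its 15 positive roots. Let $w=(3\,4)(2\,5)(1\,6)$ be the longest element of its Weyl group. The positive roots of $R$ made negative by $w=w^{-1}$ are exactly those in $A^+$. Also, $w$ is the product of the reflections in the three orthogonal roots
$$\beta_1=\alpha_4,\qquad\beta_2=\alpha_3+\alpha_4+\alpha_5,\qquad\beta_3=\alpha_1+\alpha_3+\alpha_4+\alpha_5+\alpha_6 .$$
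We show that
$$x=t_\lambda w$$
is $\mu$-permissible but not $\mu$-admissible.

### The element is not admissible

For a root $e_i-e_j\in A^+$, the pairing with $\lambda$ is its coefficient of $\alpha_3=e_2-e_3$. This is $1$ for the 8 roots with $i\le2<j$, and $0$ for the other 7. By (1),
$$\ell(x)=\ell(t_\lambda)-8+7=\ell(t_\mu)-1.$$
But $w$ is neither the identity nor a reflection, since its $(-1)$-eigenspace has dimension 3. By $(*)$, $x\notin\mathrm{Adm}(\mu)$.

### The element is permissible

Since $W_a$ is normal in $\widetilde W$, we have $x\in Wt_\mu W\subseteq W_at_\mu$.

Each $\beta_i^\vee$ pairs to $-1$ with $\alpha_2$, so
$$\gamma=w\alpha_2=\alpha_2+\beta_1+\beta_2+\beta_3$$
is a positive root, with coroot $\gamma^\vee=\alpha_2^\vee+\beta_1^\vee+\beta_2^\vee+\beta_3^\vee$. Every root $\delta$ in
$$D=\{-\alpha_2,\ \gamma,\ \beta_2,\ \beta_3\}$$
satisfies $\langle\delta,\lambda\rangle=1$. Hence $\lambda-\delta^\vee=s_\delta\lambda\in P_\mu$ for $\delta\in D$.

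Let $v\in\overline{\mathfrak A}$ and put $b_i=\langle\beta_i,v\rangle$. The simple roots are non-negative on $v$, so
$$0\le b_1\le b_2\le b_3,\qquad b_2+b_3\le\langle\gamma,v\rangle\le1 .$$
Now
$$\begin{aligned}
x(v)-v&=\lambda-b_1\beta_1^\vee-b_2\beta_2^\vee-b_3\beta_3^\vee\\
&=(1-b_2-b_3)\,\lambda+b_1(\lambda+\alpha_2^\vee)+b_1(\lambda-\gamma^\vee)\\
&\qquad+(b_2-b_1)(\lambda-\beta_2^\vee)+(b_3-b_1)(\lambda-\beta_3^\vee).
\end{aligned}\tag{3}$$
The five coefficients are non-negative and sum to $1$, and the five points lie in $P_\mu$. So $x(v)-v\in P_\mu$, and $x\in\mathrm{Perm}(\mu)$. This proves Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

Let $R$ have type $E_6$, $E_7$ or $E_8$. Let $R'$ be the subsystem of type $E_6$ spanned by $\alpha_1,\dots,\alpha_6$, with Weyl group $W'$. Define $w\in W'$ and $A^+,D\subset R'$ as above. In this section $\varpi_1,\dots,\varpi_6$ denote the fundamental coweights of $R'$.

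Call a vector $\lambda\in V$ *good* if

* **(a)** $\langle\delta,\lambda\rangle>0$ for all $\delta\in D$, and
* **(b)** $\langle\alpha,\lambda\rangle>0$ for at most 8 roots $\alpha\in A^+$.

**Step 1. If $\lambda\in W\mu$ is good, then $t_\lambda w\in\mathrm{Perm}(\mu)\setminus\mathrm{Adm}(\mu)$.**

For $\delta\in D$, the integer $\langle\delta,\lambda\rangle$ is at least $1$. So $\lambda-\delta^\vee$ lies on the segment from $\lambda$ to $s_\delta\lambda$, hence in $P_\mu$. Then (3) gives permissibility as before.

For an integer $m$, the difference $|m-1|-|m|$ is $-1$ if $m>0$ and $+1$ otherwise. So (1) and (b) give $\ell(t_\lambda w)\ge\ell(t_\mu)-1$, and $(*)$ rules out admissibility.

**Step 2. Each orbit $W'\varpi_k$, $1\le k\le6$, contains a good vector $\xi_k$.**

The symmetry of the $E_6$ diagram preserves $D$ and $A^+$, so it suffices to treat $k=2,4,5,6$.

For $k=6$ we take the vector of Section 3. The coweight $\varpi_2$ is the highest coroot of $R'$, so its orbit contains every coroot of $R'$. For $k=4,5$, note that $w\alpha_2=\gamma$ and that $w$ negates and reverses the simple roots of $A_5$. This gives $w\varpi_4=3\varpi_2-\varpi_4$ and $w\varpi_5=2\varpi_2-\varpi_3$. Applying (2), we obtain the following vectors. The last column lists integers $l_i$ with $\langle e_i-e_j,\xi_k\rangle=l_i-l_j$.

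| $k$ | $\xi_k$ | $(l_1,\dots,l_6)$ |
|---|---|---|
| 2 | $(e_2-e_6)^\vee=-\varpi_1-\varpi_2+\varpi_3+\varpi_6$ | $(1,2,1,1,1,0)$ |
| 4 | $s_4s_2w\varpi_4=-\varpi_2+2\varpi_3-2\varpi_4+2\varpi_5$ | $(2,2,0,2,0,0)$ |
| 5 | $s_5s_4s_3s_2w\varpi_5=-\varpi_1-\varpi_2+2\varpi_3-\varpi_5+\varpi_6$ | $(1,2,0,0,1,0)$ |
| 6 | $s_2s_4s_5s_6\varpi_6=-\varpi_2+\varpi_3$ | $(1,1,0,0,0,0)$ |

In each row, $\alpha_2$ takes the value $-1$. The roots $\beta_1,\beta_2,\beta_3$ take the values $l_3-l_4$, $l_2-l_5$, $l_1-l_6$. These are $-2,2,2$ for $k=4$ and $0,1,1$ otherwise. So $\gamma$ takes the value $1$, and (a) holds. Each row has exactly 8 pairs $i<j$ with $l_i>l_j$, so (b) holds.

**Step 3. If $\mu$ is non-central, then $W\mu$ contains a good vector.**

Since $W$ is transitive on $R$, we may replace $\mu$ by a conjugate on which some root of $R'$ is non-zero. Conjugating further by $W'$, we may assume that $\langle\alpha_j,\mu\rangle\ge0$ for all $j\le6$. Then $\langle\alpha_k,\mu\rangle>0$ for some $k\le6$.

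Choose $u\in W'$ of maximal length with $u\varpi_k=\xi_k$. For $j\le 6$ with $j\ne k$, we also have $us_j\varpi_k=\xi_k$. Hence $\ell(us_j)<\ell(u)$, that is, $u\alpha_j<0$. We claim that $u\mu$ is good.

(a) Let $\delta\in D$. The coefficient of $\alpha_k$ in the root $u^{-1}\delta\in R'$ is $\langle\delta,\xi_k\rangle>0$. So this root is positive, and
$$\langle\delta,u\mu\rangle=\langle u^{-1}\delta,\mu\rangle\ge\langle\alpha_k,\mu\rangle>0.$$

(b) Let $\alpha\in A^+$ with $\langle\alpha,u\mu\rangle>0$. Then $u^{-1}\alpha$ is a positive root of $R'$, and $u$ sends it to a positive root. It must therefore involve $\alpha_k$, since $u$ makes the other simple roots of $R'$ negative. Thus $\langle\alpha,\xi_k\rangle>0$, and there are only 8 such $\alpha$.

Steps 1 and 3 prove Theorem 2. $\blacksquare$
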